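\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\sig}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\med}{\operatorname*{med}}
\newcommand{\cil}{\xrightarrow{\mathcal L}}

\title{Dimension-free efficient estimation for heavy-tailed\\ and Student-L\'evy regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fixed-design linear regression with heavy-tailed errors and arbitrarily many covariates. The error density may decay like any integrable power, so that no mean need exist. When this density is known and mildly regular, we prove that the Pitman estimator is unbiased, asymptotically attains the Cram\'er-Rao matrix, and satisfies a Bernstein-von Mises theorem for every contrast, as soon as the maximal leverage tends to zero. This is Huber's condition for least squares under finite variance; no rate of decay and no other assumption on the design is needed. For the Student-L\'evy regression observed at high frequency, the condition is necessary and sufficient for efficient unbiased estimation of the trend, and we also treat unknown scale and degrees of freedom. The main step is a Gauss-Markov bound for errors without a variance. We prove it by repeatedly doubling the noise, which allows data-dependent removal of outliers without creating bias.
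\end{abstract}

\section{Introduction}

Let $(X_{t_j},Y_{t_j})$, $t_j=jh$, $0\le j\le N$, be observations with $h=1/n$ and $N=[nT_n]$ from the model
\begin{equation}\label{model}
Y_t=X_t\cdot\mu+\sig J_t,\qquad t\in[0,T_n].
\end{equation}
Here $X$ is a non-random covariate path in $\R^q$, and $J$ is the L\'evy process for which $J_1$ has a density proportional to $(1+x^2)^{-(\nu+1)/2}$, $\nu>0$. Both $X$ and $q=q_n$ may depend on $n$. Put $z_j=h^{-1}(X_{t_j}-X_{t_{j-1}})$, suppose that $\Sigma_n:=\sum_{j}z_jz_j^\top$ is invertible, and let
\[
\kappa_n:=\max_{j\le N}z_j^\top\Sigma_n^{-1}z_j
\]
be the maximal leverage. Our aim is to determine the designs under which all the contrasts $c\cdot\mu$ can be estimated efficiently.

For fixed $q$, Masuda, Mercuri and Uehara \cite{MMU} showed that the Cauchy quasi-likelihood estimator of $\mu$, computed on a suitably short part of the sample, is asymptotically normal with covariance $2\sig^2\Sigma_n^{-1}$, where $\Sigma_n$ refers to that part. They remarked that coefficients varying from period to period lead to a Neyman-Scott problem. The difficulty with many coefficients is that the errors $h^{-1}(J_{t_j}-J_{t_{j-1}})$ are nearly Cauchy. Linear estimators then fail in general, and the log-likelihood is not concave. Moreover, if $\kappa_n$ tends to zero slowly, some parts of the design may contain nothing but outliers, so that no preliminary fit is uniformly accurate.

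Previously, the underlying regression problem was studied mostly through $M$-estimators. Huber \cite{Hub73} showed that, for non-Gaussian errors with finite variance, all least-squares contrasts are asymptotically normal if and only if $\kappa\to0$. For robust $M$-estimators he needed $\kappa q^2\to0$. This was weakened to $\kappa q^{3/2}\to0$ by Yohai and Maronna \cite{YM79}; see also \cite{Por85}. Mammen's expansion \cite{Mam89} holds under $\kappa N^{1/3}(\log N)^{2/3}\to0$, which forces $q=o(N^{2/3})$ since $\kappa\ge q/N$. Results for $q\asymp N$ use random designs \cite{EBBLY}, or light tails and further design conditions \cite{LBE}. On the Bayesian side, the efficiency of Pitman's location estimator goes back to Stone \cite{Sto74}. Bernstein-von Mises theorems in growing dimension were proved for Gaussian errors in \cite{Bon11}, and for $q$ below a small power of $N$ in \cite{Gho99}. We know of no result that gives even the rate $(c^\top\Sigma_n^{-1}c)^{1/2}$ for Cauchy errors under $\kappa\to0$ alone.

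In this paper, we show that Huber's condition is enough.
\begin{enumerate}
\item In Section \ref{sec:general}, we treat a general error law. Once $\kappa$ is below a constant depending only on the tail exponent, the Pitman estimator obeys the Gauss-Markov covariance bound up to a constant factor (Theorem \ref{thm:GM}). If $\kappa\to0$, it is efficient, and the posterior of every contrast is asymptotically Gaussian (Theorem \ref{thm:eff}).
\item In Section \ref{sec:levy}, we return to \eqref{model}. For every $\nu>0$ and every horizon, the bound $2\sig^2\Sigma_n^{-1}$ is asymptotically attained by unbiased estimators if and only if $\kappa_n\to0$ (Theorem \ref{thm:SL}). The same limit distribution is obtained with estimated $\sig$ and $\nu$ (Theorem \ref{thm:plug}).
\end{enumerate}

The proof rests on the following observation. Let $\zeta$ be a simulated copy of the error vector $\xi$. Given $\xi+\zeta$, the coordinates of $\xi-\zeta$ are independent and symmetric. Hence weights computed in any way from the residuals of $y+\zeta$ can be applied to $y-\zeta$ without bias. To choose weights that avoid the outliers, one has to solve the same problem with doubled noise, but only to a much coarser accuracy. We show that this recursion closes with constants independent of the design. Adding a copy of the noise is a known device in image denoising \cite{N2N} and in data fission \cite{LDWR}. We also use the Kadison-Singer theorem of Marcus, Spielman and Srivastava \cite{MSS} to split the sample, and an iteration in the spirit of Gross's golfing scheme \cite{Gro11}. All proofs are given in Section \ref{sec:proofs}.

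Our results have the following limitations.
\begin{itemize}
\item The error law is known in Section \ref{sec:general}, and known up to $(\sig,\nu)$ in Theorem \ref{thm:plug}. An unknown $\sig$ requires no further condition. For an unknown $\nu$ we assume $q_n/T_n\to0$.
\item The covariates must be non-random or, after conditioning, independent of the noise.
\item We do not study the cost of computing the estimators, nor efficiency for $\sig$ and $\nu$.
\end{itemize}

We write $\br{t}=1+|t|$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_m$ for the $L^m(P)$-norm. For a random vector $W$ we put $[W]_m:=(\sum_i\|W_i\|_m^2)^{1/2}$; this dominates $\||W|\|_m$ when $m\ge2$. Inequalities between matrices are in the positive semidefinite order, and $\hat f$ is the Fourier transform of $f$. The positive constants $C$ and $c$ may change from line to line, and do not depend on the design.

\section{Pitman estimation under heavy tails}\label{sec:general}

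\subsection{Construction and moment bounds}

After a linear reparametrization, any full-rank linear model reads
\begin{equation}\label{lin}
y_i=v_i\cdot\beta+\xi_i,\quad i=1,\dots,N,\qquad \sum_i v_iv_i^\top=\mathrm{Id}_q,\qquad \kappa:=\max_i|v_i|^2 .
\end{equation}
The errors $\xi_i$ are i.i.d.\ with a known density $f$, which need not be symmetric. Let $\Pi(db\,|\,y)\propto\prod_i f(y_i-v_i\cdot b)\,db$ be the posterior under the flat prior. The \emph{Pitman estimator} is
\[
\hat\beta:=\int b\,\Pi(db\,|\,y).
\]

\begin{assump}\label{A:tail}
There are $\al\in(0,1]$ and $K>0$ such that $f(t)\le K\br{t}^{-1-\al}$ for all $t$.
\end{assump}

\begin{thm}\label{thm:GM}
Let Assumption \ref{A:tail} hold and let $p\ge2$. There are $\kappa_0=\kappa_0(\al,p)>0$ and $C=C(\al,K,p)$ with the following property. For every $N$, $q$ and every design with $\kappa\le\kappa_0$, the estimator $\hat\beta$ exists a.s., is unbiased, and satisfies
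\[
\|x\cdot(\hat\beta-\beta)\|_p\le C|x|,\qquad x\in\R^q .
\]
\end{thm}

For a design matrix $Z$ in its original coordinates, the case $p=2$ says that the covariance matrix is at most $C(Z^\top Z)^{-1}$.

\begin{rem}
For bounded symmetric unimodal $f$, Assumption \ref{A:tail} is necessary. Take the location model with $N$ observations, so that $\kappa=1/N$. The laws of the sample at two locations $2t$ apart have common mass at least $P[|\xi_1|>t]^N$. An estimator with bounded quadratic risk therefore exists only if $P[|\xi_1|>t]=O(t^{-2/N})$. By unimodality, this implies Assumption \ref{A:tail}.
\end{rem}

\subsection{Asymptotic efficiency}

Now let $N$, $q$, the design and the error density $f_n$ depend on $n$. We write $s=-f'/f$ and $I=\int s^2f$ for the score and the Fisher information of a density $f$, and $s_n$, $I_n$ for those of $f_n$.

\begin{assump}\label{A:reg}
The densities $f_n$ and $f$ are absolutely continuous, and:
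\begin{enumerate}
\item the $f_n$ satisfy Assumption \ref{A:tail} with common $\al$ and $K$;
\item $f_n\to f$ in $L^1$, and $\limsup_nI_n\le I<\infty$;
\item $\hat f$ has no zeros and is continuously differentiable on $\R\setminus\{0\}$.
\end{enumerate}
\end{assump}

With $f_n\equiv f$, this covers all Student, stable, Laplace and logistic laws. The main result of the paper is the following.

\begin{thm}\label{thm:eff}
Suppose that Assumption \ref{A:reg} holds and that $\kappa\to0$. Then $I_n\to I$, and the following hold uniformly in the unit vector $x\in\R^q$.
\begin{enumerate}
\item $E[(x\cdot(\hat\beta-\beta))^2]\to I^{-1}$. That is, $\cov(\hat\beta)-I^{-1}\mathrm{Id}_q\to0$ in operator norm.
\item $\big\|x\cdot(\hat\beta-\beta)-I_n^{-1}\sum_i(v_i\cdot x)s_n(\xi_i)\big\|_2\to0$.
\item Let $\Pi_x(\cdot\,|\,y)$ be the posterior law of $x\cdot b$, and $\mathrm{KL}$ the Kullback-Leibler divergence. Then
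\[
E\Big[\mathrm{KL}\Big(\Pi_x(\cdot\,|\,y)\,\Big\|\,N(x\cdot\hat\beta,I_n^{-1})\Big)\Big]\to0 .
\]
\item The law of $x\cdot(\hat\beta-\beta)$ converges to $N(0,I^{-1})$ in total variation, and all its moments converge.
\end{enumerate}
\end{thm}

The value $I_n^{-1}$ is the Cram\'er-Rao bound for $x\cdot\beta$ even when the other $q-1$ coordinates are known. Thus the nuisance coefficients cost nothing asymptotically.

\begin{rem}
The leverage may tend to zero arbitrarily slowly in terms of $N$. An example is the model $y_{uw}=\beta_u-\beta_w+\xi_{uw}$ on the edges of a connected graph, which includes two-way layouts with arbitrary missing cells. The leverage of an edge is its effective resistance. If all edge resistances are small, then every difference $\beta_u-\beta_w$ is estimated with variance $(1+o(1))/I$ times the effective resistance between $u$ and $w$, however large the graph is.
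\end{rem}

\section{Student-L\'evy regression}\label{sec:levy}

\subsection{Known scale and degrees of freedom}

The variables $y_j=h^{-1}(Y_{t_j}-Y_{t_{j-1}})$ follow \eqref{lin} with $v_j=\Sigma_n^{-1/2}z_j$, $\beta=\Sigma_n^{1/2}\mu$ and $\xi_j=\sig h^{-1}(J_{t_j}-J_{t_{j-1}})$. Let $\hat\mu_n=\hat\mu_n(\sig,\nu)$ be the Pitman estimator of $\mu$.

\begin{thm}\label{thm:SL}
Let $\sig,\nu>0$, and let $q_n$ and $T_n$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item $\kappa_n\to0$.
\item For large $n$ there is an unbiased estimator of $\mu$ whose covariance matrix is at most $(2\sig^2+o(1))\Sigma_n^{-1}$, uniformly in $\mu\in\R^q$.
\end{enumerate}
In that case $\hat\mu_n$ is such an estimator, and all conclusions of Theorem \ref{thm:eff} hold with $I=(2\sig^2)^{-1}$.
\end{thm}

When each period has its own coefficient vector, the design is block diagonal. Then $\kappa_n$ is the largest leverage within a period, and the number of periods plays no role.

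\subsection{Unknown scale and degrees of freedom}

Suppose that $(\sig,\nu)$ lies in a known compact rectangle in $(0,\infty)^2$. For $\lambda>0$, let $\rho_\lambda(t)=1-e^{-\lambda t^2}$. In a linear model whose error law has a parameter $\vt$, put
\begin{equation}\label{mde}
M_\lambda(y):=\inf_{b\in\R^q}\frac1N\sum_i\rho_\lambda(y_i-v_i\cdot b),\qquad
\check\vt\in\operatorname*{argmin}_\vt\sum_{\lambda\in\Lambda}\big(M_\lambda(y)-E_\vt[M_\lambda]\big)^2 .
\end{equation}
The expectation does not depend on the regression coefficients. The finite set $\Lambda$ is provided by Lemma \ref{lem:mde} and depends only on the rectangle.

As in \cite{MMU} we use two time scales, but in the opposite order. First, we apply \eqref{mde} with $\vt=(\sig,\nu)$ to the $[T_n]$ unit-time increments, and round the estimate of $\nu$ to a grid of mesh $T_n^{-1/2}$. This gives $\check\nu_n$. Next, we apply \eqref{mde} with $\vt=\sig$ and $\nu=\check\nu_n$ to the $N$ high-frequency increments, and round to a grid of mesh $N^{-1/2}$. This gives $\check\sig_n$. Finally, we set $\check\mu_n:=\hat\mu_n(\check\sig_n,\check\nu_n)$.

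\begin{thm}\label{thm:plug}
Suppose that $\kappa_n\to0$ and $q_n/T_n\to0$. Then $\sqrt N(\check\sig_n-\sig)$ and $\sqrt{T_n}(\check\nu_n-\nu)$ are bounded in probability, and for all non-zero $c_n\in\R^{q_n}$,
\[
\frac{c_n\cdot(\check\mu_n-\mu)}{(2\check\sig_n^2\,c_n^\top\Sigma_n^{-1}c_n)^{1/2}}\cil N(0,1).
\]
If $\nu$ is known and $\check\nu_n:=\nu$, the condition $q_n/T_n\to0$ can be dropped.
\end{thm}

\section{Proofs}\label{sec:proofs}

Let $V$ be the matrix with rows $v_i^\top$, and let $Q=\mathrm{Id}_N-VV^\top$. A function $F$ on $\R^N$ is \emph{$x$-equivariant} if $F(y+Vb)=F(y)+x\cdot b$ for all $y$ and $b$. A vector $\vp\in\R^N$ \emph{represents} $x$ if $V^\top\vp=\sum_i\vp_iv_i=x$. Note that $|V^\top\vp|\le|\vp|$.

For $G\subset\{1,\dots,N\}$, write $A_G=\sum_{i\in G}v_iv_i^\top$. By \cite[Corollary 1.5]{MSS}, for each integer $r\ge 1$ there is a partition $G_1,\dots,G_r$ of $\{1,\dots,N\}$ with $A_{G_k}\le(r^{-1/2}+\kappa^{1/2})^2\,\mathrm{Id}_q$ for all $k$. Since these matrices sum to the identity, it follows that
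\begin{equation}\label{KS}
\frac1{2r}\mathrm{Id}_q\le A_{G_k}\le\frac3{2r}\mathrm{Id}_q\qquad\text{whenever }\kappa\le\frac1{25r^3}.
\end{equation}
Each block $G$ is then itself a design, with normalized rows $A_G^{-1/2}v_i$ and leverage at most $2r\kappa$. The least-squares weights $a^G(x):=(\one_G(i)\,v_i\cdot A_G^{-1}x)_i$ represent $x$, and $|a^G(x)|^2=x^\top A_G^{-1}x\le2r|x|^2$.

\subsection{Proof of Theorem \ref{thm:GM}}

We will prove three lemmas. The first constructs weights that avoid the outliers when their positions are known; a small $U_i$ stands for a large error.

\begin{lem}\label{lem:oracle}
Let $M\ge2$ be an integer and let $U_1,\dots,U_N$ be i.i.d.\ uniform on $(0,1)$. There are $\kappa_1,C>0$, depending only on $M$, with the following property. If $\kappa\le\kappa_1$ and $|x|\le1$, there is a vector $\vp^\circ=\vp^\circ(U)$ that represents $x$ and satisfies
\[
[\vp^\circ]_m\le\exp(C\log^3m)\quad(m\ge2),\qquad \big[(\vp^\circ_iU_i^{-M})_i\big]_M\le C .
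\]
\end{lem}

The second lemma controls weights that depend on the data in an arbitrary way. We write $\eta_{-i}$ for the vector $\eta$ without its $i$th coordinate.

\begin{lem}\label{lem:fission}
Let $g$ be a density with $g(t)\le K_1\br t^{-1-\al}$ and $g*g(t)\ge K_1^{-1}\br t^{-1-\al}$, where $K_1\ge1$. Let $\xi,\zeta\sim g^{\otimes N}$ be independent and put $\eta=\xi+\zeta$. Let $\chi=\chi(\eta)\in\R^N$ be such that each $W_i:=|\chi_i|\br{\eta_i}$ is integrable, and set
\[
\delta(\chi):=E[\chi\cdot(\xi-\zeta)\,|\,\xi],\qquad \overline W_i:=E[W_i\,|\,\xi_i,\eta_{-i}]+E[W_i\,|\,\eta_{-i}].
\]
Then $|\delta(\chi)|\le5K_1^2\sum_iE[\overline W_i\,|\,\xi]$, and for $m\ge2$,
\[
\|\delta(\chi)\|_m\le10K_1^2\sqrt m\,\big\||\overline W|\big\|_m\le20K_1^2\sqrt m\,[W]_m .
\]
\end{lem}

For the third lemma, let $g_0$ be the convolution of $f$ with the density $(\al/2)\br t^{-1-\al}$, and let $g_{j+1}=g_j*g_j$. We write $C_j$ for any quantity of the form $C^{j+1}$ with $C=C(\al,K,p)$. Then
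\begin{equation}\label{twosided}
C_j^{-1}\br t^{-1-\al}\le g_j(t)\le C_j\br t^{-1-\al}.
\end{equation}
The upper bound follows by induction, since $g*\tilde g(t)\le\sup_{|a|\ge|t|/2}g(a)+\sup_{|a|\ge|t|/2}\tilde g(a)$ for any two densities. For the lower bound, $g_j$ is the convolution of $(\al/2)\br t^{-1-\al}$ with the law of a sum of fewer than $2^{j+1}$ variables having tails $O(t^{-\al})$. By the union bound, this sum lies in $[-C_j,C_j]$ with probability at least $1/2$.

For a random vector $\xi$, a \emph{replica} of $\xi$ is a conditionally independent copy $\xi'$ given $Q\xi$. It has the same law as $\xi$, and $\xi-\xi'$ lies in the range of $V$. Put
\[
L_j:=\exp\{(1-\al/32)^{-j}\},\qquad p_j:=p+1-\frac1{j+1},
\]
and consider the following statement about $\xi\sim g_j^{\otimes N}$ and its replica:
\begin{equation}
\max_iE\big[|\xi_i-\xi_i'|^{p_j}\,\one\{|\xi_i-\xi_i'|>L_j\}\big]\le1.\tag{$H_j$}
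\end{equation}

\begin{lem}\label{lem:step}
There are $\kappa_0=\kappa_0(\al,p)$ and $j_0=j_0(\al,K,p)$ such that the following hold if $\kappa\le\kappa_0$.
\begin{enumerate}
\item $(H_j)$ holds for all $j$ beyond a threshold depending on $N$.
\item If $j\ge j_0$ and $(H_{j+1})$ holds, then $(H_j)$ holds. Moreover, for each $|x|\le1$ there is then an $x$-equivariant $F$ with $\|F(\xi)\|_p\le C_jL_{j+1}$ for $\xi\sim g_j^{\otimes N}$.
\end{enumerate}
\end{lem}

Theorem \ref{thm:GM} follows from Lemma \ref{lem:step}. By downward induction, $(H_{j_0+1})$ holds. So for $|x|\le1$ there is an $x$-equivariant function with $L^p$-norm at most $C(\al,K,p)$ under $g_{j_0}^{\otimes N}$. The density $f$ is a convolution factor of $g_{j_0}$. Averaging over the other factor, we get an $x$-equivariant $F$ with $\|F(\xi)\|_p\le C$ for $\xi\sim f^{\otimes N}$.

The conditional law of $\xi$ given $Q\xi=Qy$ is the law of $y-Vb$ under $\Pi(db\,|\,y)$, and $F(y-Vb)=F(y)-x\cdot b$. Hence the posterior mean exists a.s., and
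\begin{equation}\label{pitman}
x\cdot(\hat\beta-\beta)=F(\xi)-E[F(\xi)\,|\,Q\xi].
\end{equation}
This proves the theorem. Note that \eqref{pitman} holds for every integrable $x$-equivariant $F$.

\subsubsection{Proof of Lemma \ref{lem:oracle}}

We start with a bound for polynomials. Let $a:\{0,1\}^D\to\R^N$ have degree at most $d$ and satisfy $|a|\le A$ everywhere. Then, for any independent Bernoulli variables $b=(b_1,\dots,b_D)$,
\begin{equation}\label{poly}
[a(b)]_m\le(36m)^{d/2}A,\qquad m\ge2 .
\end{equation}
To see this, extend $a$ multilinearly, so that $|a|\le A$ on $[0,1]^D$. A real polynomial of degree $d$ bounded by $1$ on $[-1,1]$ is bounded by $6^d$ on $[-3,3]$, by Chebyshev's extremal inequality. Applying this along lines through the center of the cube gives $|a|\le6^dA$ on $[-1,2]^D$. Since $|b_k-Eb_k|\le1$, we can take independent pairs $(b_k,\epsilon_k)$ with Rademacher $\epsilon_k$ and $E[\epsilon_k|b_k]=b_k-Eb_k$. Then $a(b)=E[a(Eb+\epsilon)\,|\,b]$. Jensen's inequality and Bonami's inequality \cite[Theorem 9.21]{ODo} give $\|a_i(b)\|_m\le m^{d/2}\|a_i(Eb+\epsilon)\|_2$. Summing the squares proves \eqref{poly}.

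Let $r=8M^2$ and $\kappa_1=(25r^3)^{-1}$, and take the partition \eqref{KS}. For $l\ge0$, put $B_i^l=\one\{U_i\le\exp(-2^l)\}$. Start from $x_0=x$, and for $t=lr+k$ with $1\le k\le r$ define
\[
a_t:=a^{G_k}(x_{t-1}),\qquad x_t:=\sum_ia_{t,i}B_i^l\,v_i,\qquad
\vp_i^\circ:=\sum_{t\ge1}a_{t,i}(1-B_i^{l}),
\]
where $l=l(t)$ in the last sum. The $t$th term of $\vp^\circ$ represents $x_{t-1}-x_t$, and $x_t=0$ for large $t$. Hence $\vp^\circ$ represents $x$.

In law, $B_i^l=b_i^0\cdots b_i^l$ with independent Bernoulli variables satisfying $Eb_i^l\le\exp(-2^{l-1})$. The vector $a_t$ is a polynomial of degree at most $t^2$ in these variables, and $|a_t|^2\le(2r)^t$ for all their values. It does not involve $b_i^l$ for $i\in G_k$. Therefore $E|x_t|^2\le\exp(-2^{l-1})E|a_t|^2$, and by iteration
\[
[a_t]_2^2\le(2r)^t\exp\{-r(2^l-1)/2\}.
\]
H\"older's inequality gives $[a_t]_m\le[a_t]_2^{\theta}[a_t]_{2m}^{1-\theta}$ with $\theta=1/(m-1)$. Using \eqref{poly} and $t\le r(l+1)$, we obtain
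\[
[a_t]_m\le\exp\big\{C(l+1)^2\log m-2M^22^l/m\big\}.
\]
For a large constant $C'$, the right-hand side is at most $e^{-l}$ when $l\ge C'\log m$. For the remaining $l$ it is at most $\exp(C\log^3m)$. Summing over $t$ gives the first bound of the lemma. For the second, take $m=M$ and note that $U_i^{-M}\le\exp(M2^l)$ when $B_i^l=0$. \qed

\subsubsection{Proof of Lemma \ref{lem:fission}}

The integral over $\zeta$ defining $\delta(\chi)$ converges a.s., because $|\chi_i||\xi_i-\zeta_i|\le2\br{\xi_i}W_i$. Put
\[
D_i(a):=\int\chi_i(t,\eta_{-i})(2a-t)g(t-a)\,dt,
\]
so that $\delta(\chi)=\sum_iE[D_i(\xi_i)\,|\,\xi]$.

If $|a|\le2|t|$, then $|2a-t|\le5|t|$. Otherwise $|2a-t|\le5|t-a|$ and $|t-a|\ge|t|$, so that $|2a-t|g(t-a)\le5K_1\br t^{-\al}$. In both cases,
\[
|2a-t|\,g(t-a)\le5K_1^2\br t\,\{g(t-a)+g*g(t)\}.
\]
Thus $|D_i(\xi_i)|\le5K_1^2\overline W_i$, which gives the first claim.

The substitution $a\mapsto t-a$ shows that $\int D_i(a)g(a)\,da=0$. Since $\zeta_i$ is independent of $(\xi,\eta_{-i})$, we get
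\[
\delta(\chi)=E\Big[\sum_i\{D_i(\xi_i)-D_i(\zeta_i)\}\,\Big|\,\xi\Big].
\]
Exchanging $\xi_i$ and $\zeta_i$ preserves the joint law and the vector $\eta$. It changes the sign of the $i$th summand and leaves the other summands unchanged. We may therefore insert independent random signs in the sum. Jensen's and Khintchine's inequalities now give the first $L^m$-bound. The second follows from $\|\overline W_i\|_m\le2\|W_i\|_m$. \qed

\subsubsection{Proof of Lemma \ref{lem:step}}

Fix the integers $m=\lceil64(p+2)/\al\rceil$ and $M=\lceil\max(p+1,2/\al)\rceil$. Take a partition \eqref{KS} into $r=2m+1$ blocks. We choose $\kappa_0$ so small that this partition exists and that Lemma \ref{lem:oracle} applies to each block. We will use the fact that
\begin{equation}\label{rep}
\xi_i-\xi_i'=F(\xi)-F(\xi')\quad\text{for every $v_i$-equivariant }F .
\end{equation}

\paragraph{Start of the induction.}
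Let $\xi\sim g_j^{\otimes N}$ and $F(y)=\med_Ga^G(v_i)\cdot y$, the median over the blocks. If $|F(\xi)|>t$, then $m+1$ independent blocks give a value exceeding $t$ in modulus. By \eqref{twosided}, this has probability at most $C(N)C_jt^{-\al(m+1)}$. Since $\al(m+1)>p+2$, \eqref{rep} gives $E|\xi_i-\xi_i'|^{p+2}\le C(N)C_j$. The left-hand side of $(H_j)$ is thus at most $C(N)C_j/L_j$, which tends to zero. This proves item 1.

\paragraph{Construction.}
Assume $(H_{j+1})$. Put $L=L_{j+1}$, so that $L_j=L^{1-\al/32}$. Let $\xi,\zeta,\eta$ be as in Lemma \ref{lem:fission} with $g=g_j$ and $K_1=C_j$, and let $\eta'$ be a replica of $\eta$. The variables $U_i:=\int_{|t|\ge|\eta_i'|}g_{j+1}(t)\,dt$ are i.i.d.\ uniform, and $\br{\eta_i'}\le C_jU_i^{-1/\al}$ by \eqref{twosided}.

Fix $|x|\le1$ and a block $G$. Apply Lemma \ref{lem:oracle} to the design $G$ and a multiple of $A_G^{-1/2}x$. We obtain a vector $\vp^\circ(U)$, supported in $G$, that represents $x$ and satisfies the bounds of that lemma up to the factor $\sqrt{2r}$. Then
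\[
\vp(\eta):=E[\vp^\circ(U)\,|\,\eta]
\]
also represents $x$, and it is a function of $Q\eta$. Hence
\[
F^G(y):=E[\vp(y+\zeta)\cdot(y-\zeta)]
\]
is $x$-equivariant, and $F^G(\xi)=\delta(\vp)$. More precisely, we use this formula on the set where $E\sum_i|\vp_i(y+\zeta)|\br{\zeta_i}<\infty$, and $a^G(x)\cdot y$ elsewhere. That set is invariant under $y\mapsto y+Vb$. It has full measure because the estimates below show that $|\vp_i|\br{\eta_i}$ is integrable.

We split $\vp=\vp^\flat+\vp^\sharp$, where $\vp_i^\flat=\vp_i\one\{|\eta_i|\le2L\}$.

\paragraph{Large errors.}
Write $u=\eta-\eta'$. Then
\[
\br{\eta_i}\one\{|\eta_i|>2L\}\le3L^{-1}|\eta_i'|^2+3|u_i|\one\{|u_i|>L\}.
\]
By the second bound of Lemma \ref{lem:oracle}, $[(\vp_i^\circ|\eta_i'|^2)_i]_{p_j}\le C_j$. Next, let $p'=(p_j+p_{j+1})/2$ and $1/p''=1/p_j-1/p'$. Then $p''\le C(j+2)^2$, so the first bound of Lemma \ref{lem:oracle} gives $[\vp^\circ]_{p''}\le C_j$. Also, $(H_{j+1})$ gives $\|u_i\one\{|u_i|>L\}\|_{p'}\le L^{-c/(j+2)^2}$. By Jensen's and H\"older's inequalities and Lemma \ref{lem:fission},
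\begin{equation}\label{sharp}
\|\delta(\vp^\sharp)\|_{p_j}\le C_jL^{-c/(j+2)^2}.
\end{equation}

\paragraph{Moderate errors.}
Lemma \ref{lem:fission} gives at once
\begin{equation}\label{crude}
\|\delta(\vp^\flat)\|_m\le C_jL .
\end{equation}
We improve this outside an event determined by $(\xi_i)_{i\in G}$. Put
\[
e_i=\one\{|\xi_i|>L^{1/2}\},\qquad \omega_i=\|\vp_i^\circ\|_{2m},\qquad
\Gamma_i=E[\vp_i^2\,|\,\xi_i,\eta_{-i}]^{1/2}+E[\vp_i^2\,|\,\eta_{-i}]^{1/2}.
\]
Then $Ee_i\le C_jL^{-\al/2}$, $\sum_i\omega_i^2\le C$ and $\|\Gamma_i\|_{2m}\le2\omega_i$. By \eqref{twosided}, the mean of $\br{\eta_i}^2\one\{|\eta_i|\le2L\}$ is at most $C_jL^{2-\al}$. So is its conditional mean given $\xi_i$ when $e_i=0$. By the conditional Cauchy-Schwarz inequality, the variables $\overline W_i$ associated with $\vp^\flat$ satisfy
\begin{equation}\label{Wbar}
\overline W_i\le C_j\Gamma_i\,(L^{1-\al/2}+Le_i).
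\end{equation}

Call $i$ \emph{light} if $0<\omega_i\le L^{-\al/8}$ and \emph{heavy} if $\omega_i>L^{-\al/8}$. With sums over the light indices, the Cauchy-Schwarz inequality gives
\[
\Big\|\Big(\sum\Gamma_i^2e_i\Big)^{1/2}\Big\|_m\le\Big\|\sum\omega_i^2e_i\Big\|_{m/2}^{1/4}\,\Big\|\sum\omega_i^{-2}\Gamma_i^4\Big\|_{m/2}^{1/4}.
\]
The last norm is at most $16\sum\omega_i^2$. By Rosenthal's inequality for independent non-negative variables, the preceding norm is at most $C(\sum\omega_i^2Ee_i+\max\omega_i^2)\le C_jL^{-\al/4}$. By \eqref{Wbar} and Lemma \ref{lem:fission}, the light coordinates therefore contribute at most $C_jL^{1-\al/16}$ to $\|\delta(\vp^\flat)\|_m$.

The heavy indices belong to $G$. There are at most $CL^{\al/4}$ of them, and their $\omega_i$ sum to at most $CL^{\al/8}$. Let $\mathcal E_G$ be the event that $e_i=0$ for all heavy $i$. Applying the pointwise bound of Lemma \ref{lem:fission} and \eqref{Wbar}, we see that on $\mathcal E_G$ the heavy coordinates contribute at most $C_jL^{1-3\al/8}$ in $L^m$. Hence
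\begin{equation}\label{good}
\|\delta(\vp^\flat)\one_{\mathcal E_G}\|_m\le C_jL^{1-\al/16},\qquad P[\mathcal E_G^c]\le C_jL^{-\al/4}.
\end{equation}

\paragraph{Taking the median.}
The function $F:=\med_GF^G$ is $x$-equivariant. We have $|F(\xi)|\le Z^\flat+Z^\sharp$, where $Z^\flat=|\med_G\delta(\vp^\flat)|$ and $Z^\sharp=\max_G|\delta(\vp^\sharp)|$.

If at least $m+1$ of the events $\mathcal E_G$ occur, then $Z^\flat\le\max_G|\delta(\vp^\flat)|\one_{\mathcal E_G}$. These events are independent, so the opposite case has probability at most $C_jL^{-\al m/4}$. By \eqref{crude}, \eqref{good} and H\"older's inequality,
\[
\|Z^\flat\|_{m/2}\le C_jL^{1-\al/16}.
\]
Together with \eqref{sharp}, this gives $\|F(\xi)\|_p\le C_jL$. Moreover, by the choice of $m$,
\[
E\big[(Z^\flat)^{p_j}\one\{Z^\flat>L_j/4\}\big]\le(L_j/4)^{p_j-m/2}\,\|Z^\flat\|_{m/2}^{m/2}\le C_jL^{p+1-\al m/64}\le C_jL^{-1}.
\]
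Now take $x=v_i$. By \eqref{rep}, $|\xi_i-\xi_i'|$ is at most four times the largest of $Z^\flat$, $Z^\sharp$ and their counterparts for $\xi'$. Therefore
\[
\big\|(\xi_i-\xi_i')\one\{|\xi_i-\xi_i'|>L_j\}\big\|_{p_j}\le8\|Z^\sharp\|_{p_j}+8\big\|Z^\flat\one\{Z^\flat>L_j/4\}\big\|_{p_j}\le C_jL_{j+1}^{-c/(j+2)^2}.
\]
Since $\log L_{j+1}$ grows geometrically and $\log C_j$ linearly, the last expression is at most $1$ for all $j\ge j_0(\al,K,p)$. \qed

\subsection{Proof of Theorem \ref{thm:eff}}

For $\gamma\in C_c^\infty(\R)$, define
\begin{equation}\label{psiw}
\psi(t):=\int(t-b)\gamma(t+b)f(b)\,db,\qquad w(t):=\int\gamma(t+b)f(b)\,db .
\end{equation}
Both functions are continuous. They are bounded in terms of $\gamma$ and $K$, because $\br bf(b)\le K$. By antisymmetry, for \emph{every} $u\in\R$,
\begin{equation}\label{unb}
\int\{\psi(a-u)+u\,w(a-u)\}f(a)\,da=\iint(a-b)\gamma(a+b-u)f(a)f(b)\,da\,db=0 .
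\end{equation}
This identity will remove the bias of a one-step estimator exactly.

\begin{lem}\label{lem:dense}
For each $\epsilon>0$ there is $\gamma$ such that $\int wf=1$ and $\int\psi^2f\le I^{-1}+\epsilon$.
\end{lem}

\begin{proof}
Let $k\in L^2(f)$ be orthogonal to every $\psi$ of the form \eqref{psiw}. Put $A=kf\in L^1$ and $f_1(t)=tf(t)\in L^\infty$. Orthogonality means that $t\,(A*f)(t)=2(A*f_1)(t)$ a.e.

We take Fourier transforms after convolving with Schwartz functions whose transforms have compact support in $\R\setminus\{0\}$. Since $\hat f$ is $C^1$ there, such a convolution maps $f_1$ into $L^2$. We obtain $(\hat A\hat f)'=2\hat A\hat f'$ on $\R\setminus\{0\}$ in the sense of distributions, hence classically. Thus $\hat A/\hat f=\hat A\hat f/\hat f^{\,2}$ is constant on each half-line, and on $\R$ by continuity. So $k$ is constant.

The functions $\psi$ form a linear space, whose closure in $L^2(f)$ therefore contains the centered function $s/I$. Dividing \eqref{unb} by $u$ and letting $u\to0$ gives $\int wf=\int\psi sf$, which tends to $1$ as $\psi\to s/I$. It remains to rescale $\gamma$.
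\end{proof}

\subsubsection{Upper bound for the variance}

Fix $\epsilon>0$, a function $\gamma$ as in Lemma \ref{lem:dense}, and $r\ge4$. Define $\psi_n$ and $w_n$ by \eqref{psiw} with $f_n$ in place of $f$. They are uniformly bounded, converge locally uniformly to $\psi$ and $w$, and satisfy \eqref{unb} for $f_n$.

For large $n$, take the partition \eqref{KS}. Let $\tilde\beta$ and $\bar\beta$ be the Pitman estimators based on $G_1$ and $G_2$. By Theorem \ref{thm:GM}, they are unbiased with covariance at most $Cr\,\mathrm{Id}_q$. Let $G$ be the union of the other blocks and put $a=a^G(x)$, so that $|a|^2\le(1-3/r)^{-1}$. The function
\[
F(y):=x\cdot\bar\beta+\sum_{i\in G}a_i\big\{\psi_n(y_i-v_i\cdot\tilde\beta)+w_n(y_i-v_i\cdot\tilde\beta)\,v_i\cdot(\tilde\beta-\bar\beta)\big\}
\]
is $x$-equivariant. Take $\beta=0$, and write $u_i=v_i\cdot\tilde\beta$, $\mathsf w_i=w_n(\xi_i-u_i)$ and $d_i=\psi_n(\xi_i-u_i)+u_i\mathsf w_i$. Then
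\[
F(\xi)=\sum_{i\in G}a_id_i+\bar\beta\cdot\sum_{i\in G}a_i(1-\mathsf w_i)v_i .
\]
Given $\tilde\beta$, the pairs $(d_i,\mathsf w_i)$ are independent, and the $d_i$ are centered by \eqref{unb}. The vector $\bar\beta$ is centered and independent of all these pairs. Therefore
\[
E[F(\xi)^2]\le|a|^2\Big\{\max_iEd_i^2+Cr\Big(\max_iE\big[(1-E[\mathsf w_i|\tilde\beta])^2\big]+\kappa\sup\gamma^2\Big)\Big\}.
\]
As $n\to\infty$ and $u\to0$, we have $E[d_i^2|u_i=u]\to\int\psi^2f$ and $E[\mathsf w_i|u_i=u]\to1$. The first function is at most $C(1+u^2)$ and the second is bounded. Also, $\max_iEu_i^2\le Cr\kappa\to0$. Hence $\limsup_n\sup_xE[F(\xi)^2]\le(1-3/r)^{-1}(I^{-1}+\epsilon)$. Since $r$ and $\epsilon$ are arbitrary, \eqref{pitman} yields
\begin{equation}\label{upper}
\limsup_n\sup_{|x|=1}E[(x\cdot(\hat\beta-\beta))^2]\le I^{-1}.
\end{equation}

\subsubsection{Expansion and Gaussian approximation}

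Put $\Delta(\xi)=x\cdot(\hat\beta-\beta)$ and $S(\xi)=\sum_i(v_i\cdot x)s_n(\xi_i)$. The submodel $\beta=\theta x$ is differentiable in quadratic mean, with score $S$ and information $I_n$. The Cram\'er-Rao identity $E[\Delta S]=1$ gives
\begin{equation}\label{CR}
E[(\Delta-S/I_n)^2]=E[\Delta^2]-I_n^{-1}.
\end{equation}
With \eqref{upper} and $\limsup I_n\le I$, this proves $I_n\to I$ and items 1 and 2.

The logarithmic derivative of the posterior density in the direction $x$ is $S(y-Vb)$. That of the marginal $\Pi_x$ is the conditional mean of $S(y-Vb)$ given $x\cdot b$. That of $N(x\cdot\hat\beta,I_n^{-1})$ at the point $x\cdot b$ is $I_n\Delta(y-Vb)$. When $b\sim\Pi(\cdot\,|\,y)$, the vector $y-Vb$ has the law of $\xi$. By the Gaussian logarithmic Sobolev inequality, Jensen's inequality and \eqref{CR}, the expectation in item 3 is thus at most
\[
\frac1{2I_n}E[(S-I_n\Delta)^2]=\frac12\big(I_nE[\Delta^2]-1\big)\to0 .
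\]
Finally, the conditional law of $\Delta$ given $Q\xi$ is the posterior law of $x\cdot(\hat\beta-b)$. Item 4 follows from item 3, Pinsker's inequality and Theorem \ref{thm:GM}. \qed

\subsection{Proof of Theorem \ref{thm:SL}}

\begin{lem}\label{lem:student}
Let $\sig_n\to\sig>0$, and let $\nu_n$ stay in a compact subset of $(0,\infty)$. Let $f_n$ be the density of $\sig_nh^{-1}J_h$ under $\nu_n$, and $f$ the Cauchy density with scale $\sig$. Then Assumption \ref{A:reg} holds, $(f_n,f_n')\to(f,f')$ uniformly, and $\int(s_n-s)^2f_n\to0$. Moreover, $f_n$ is the density of $\tau^{1/2}Z$, where $Z\sim N(0,1)$ is independent of $\tau$ and $\sup_nE[\tau^{-2}]<\infty$.
\end{lem}

\begin{proof}
The inverse gamma law is infinitely divisible \cite{Gro76}, so $J$ is a subordinated Brownian motion. This gives the mixture representation. In particular, $f_n$ is symmetric and unimodal.

The characteristic function $e^{-\Psi(u)}$ of $J_1$ is proportional to $|u|^{\nu/2}K_{\nu/2}(|u|)$. Hence $\Psi(u)=|u|+O(\log(2+|u|))$. For $\al=\min(1,\inf_n\nu_n/2)$, the moments $E|J_1|^\al$ are bounded, so that also $\Psi(u)\le C(|u|^\al+|u|)$. Since $\hat f_n(u)=\exp\{-h\Psi(\sig_nu/h)\}$, we get
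\[
\hat f_n(u)\to e^{-\sig|u|},\qquad \hat f_n(u)\le Ce^{-c|u|},\qquad 1-\hat f_n(u)\le C|u|^\al .
\]
The first two relations give the uniform convergence by Fourier inversion. The third gives $P[|\xi_1|>t]\le Ct^{-\al}$, hence Assumption \ref{A:tail} by unimodality. Next, $E[\tau^{-2}]=\frac12\int_0^\infty u^3\hat f_n(u)\,du$ is bounded. As $s_n(\xi_1)=E[\tau^{-1/2}Z\,|\,\xi_1]$, the integrals $\int s_n^4f_n$ are bounded. Since $s$ is bounded and $s_n\to s$ locally uniformly, it follows that $\int(s_n-s)^2f_n\to0$ and $I_n\to I=(2\sig^2)^{-1}$.
\end{proof}

If $\kappa_n\to0$, all assertions follow from Lemma \ref{lem:student} and Theorems \ref{thm:GM} and \ref{thm:eff}.

Conversely, assume item 2, and suppose that $\kappa_n^{1/2}\to c>0$ along a subsequence. Choose $i$ with $|v_i|^2=\kappa_n$, and put $x=v_i/|v_i|$ and $a_j=v_j\cdot x$. Let $P_\theta$ be the law of $y$ under $\beta=\theta x$, and let $S_\theta=\sum_ja_js_n(y_j-\theta a_j)$. As in \eqref{CR}, the given estimator $F$ of $x\cdot\beta$ satisfies $F-\theta-S_\theta/I_n\to0$ in $P_\theta$-probability, for $\theta=0,1$.

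The laws $P_0$ and $P_1$ are mutually contiguous. Indeed, if the mixing variances $\tau_j$ are revealed, the log-likelihood ratio is conditionally Gaussian with variance $\sum_ja_j^2/\tau_j$, which has a bounded mean. Hence $S_0-S_1-I_n\to0$ in $P_0$-probability.

Now $S_0-S_1$ is a sum of independent terms, and its concentration function is at most that of any single term. So the $i$th term is asymptotically constant. But this term converges in law to $c\{s(\xi)-s(\xi-c)\}$ with a Cauchy variable $\xi$ and $s(t)=2t/(\sig^2+t^2)$. This limit is not constant, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:plug}}

We need two more lemmas.

\begin{lem}\label{lem:contig}
Let $\sig_n-\sig=O(N^{-1/2})$. Suppose that $\nu_n=\nu$, or that $T_n\to\infty$ and $\nu_n-\nu=O(T_n^{-1/2})$. Then the laws of the sample under $(\mu,\sig_n,\nu_n)$ and $(\mu,\sig,\nu)$ are mutually contiguous.
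\end{lem}

\begin{lem}\label{lem:mde}
Consider a linear model with $N$ observations, an arbitrary design, and $q/N\to0$. Let the error density $f_{n,\vt}$ be either that of $\sig J_1$ with $\vt=(\sig,\nu)$, or that of $\sig h^{-1}J_h$ with $\vt=\sig$ and given $\nu_n$. All parameters lie in the rectangle. For a suitable finite set $\Lambda$, the estimator \eqref{mde} satisfies $\check\vt-\vt=O_p(N^{-1/2})$.
\end{lem}

The theorem follows from these by Le Cam's discretization argument \cite[Section 5.7]{vdV}. By Lemma \ref{lem:mde} for the unit-time increments, $\check\nu_n-\nu=O_p(T_n^{-1/2})$. So, with arbitrarily high probability, $\check\nu_n$ is one of a bounded number of grid points, and it suffices to consider non-random $\nu_n=\nu+O(T_n^{-1/2})$. Since $q/N\le\kappa_n\to0$, Lemma \ref{lem:mde} shows that the estimate of $\sig$ computed with $\nu_n$ is $\sqrt N$-consistent under $(\sig,\nu_n)$. By Lemma \ref{lem:contig}, the same holds under $(\sig,\nu)$. In the same way, it now suffices to consider non-random $\sig_n=\sig+O(N^{-1/2})$.

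Let $x$ be the unit vector proportional to $\Sigma_n^{-1/2}c_n$. Under $(\sig_n,\nu_n)$, Theorem \ref{thm:eff} and Lemma \ref{lem:student} give
\[
\frac{c_n\cdot(\hat\mu_n(\sig_n,\nu_n)-\mu)}{(c_n^\top\Sigma_n^{-1}c_n)^{1/2}}=2\sig^2\sum_j(v_j\cdot x)\,s(y_j-z_j\cdot\mu)+o_p(1),
\]
where $s$ is the Cauchy score. By contiguity, this also holds under $(\sig,\nu)$. The function $s$ is bounded and odd, and $\max_j|v_j\cdot x|\le\kappa_n^{1/2}$. By Lindeberg's theorem, the right-hand side converges in law to $N(0,2\sig^2)$. \qed

\subsubsection{Proof of Lemma \ref{lem:contig}}

We change $\sig$ and $\nu$ one at a time. If the mixing variances are revealed, changing $\sig$ changes the scale of $N$ Gaussian variables by a factor $1+O(N^{-1/2})$. This gives contiguity in $\sig$.

The L\'evy density of $J$ is (see \cite{Gro76,HL05})
\[
\ell_\nu(z)=\frac1{|z|}\int_0^\infty e^{-x|z|}\,\frac{2\,dx}{\pi^2xB_\nu(x)},
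\]
where $B_\nu$ is the sum of the squares of the Bessel functions of the first and second kind of order $\nu/2$. Locally uniformly in $\nu$, we have $B_\nu(x)\asymp x^{-\nu}$ for $x\le1$ and $B_\nu(x)\asymp x^{-1}$ for $x\ge1$. Nicholson's formula \cite[\S13.73]{Wat} reads
\[
B_\nu(x)=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(\nu t)\,dt .
\]
Differentiating in $\nu$ and using $\sinh t$ as the variable, we find $|\p_\nu B_\nu(x)|\le Cx^{-\nu}\log(2/x)$ for $x\le1$, and $|\p_\nu B_\nu(x)|\le Cx^{-3}$ for $x\ge1$. It follows that $\ell_\nu(z)\asymp z^{-2}$ for $|z|\le1$, that $\ell_\nu(z)\asymp|z|^{-1-\nu}$ for $|z|\ge1$, and that
\[
|\p_\nu\log\ell_\nu(z)|\le C\log(1+|z|).
\]
Hence $\int(\ell_{\nu'}/\ell_\nu-1)^2\ell_\nu\le C(\nu'-\nu)^2$ for $\nu'$ near $\nu$.

The likelihood ratio between the two Poisson measures of jumps on $[0,T_n]$ has second moment $\exp\{T_n\int(\ell_{\nu_n}/\ell_\nu-1)^2\ell_\nu\}=O(1)$. The same holds with $\nu$ and $\nu_n$ exchanged. Under both laws, $J$ is the same function of its jump measure, namely the limit of the sums of the jumps larger than $\epsilon$ in modulus. This proves contiguity in $\nu$. \qed

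\subsubsection{Proof of Lemma \ref{lem:mde}}

Let $f_\vt$ be the Student density in the first case and the Cauchy density in the second. Uniformly in $\vt$, we have $f_{n,\vt}\to f_\vt$ uniformly and $\p_\vt f_{n,\vt}\to\p_\vt f_\vt$ in $L^1$. In the second case this follows from Lemma \ref{lem:student}; the tails of $\p_\sig f_{n,\sig}$ are controlled by the Cauchy-Schwarz inequality, since the Fisher information for the scale of a Gaussian scale mixture is at most $2/\sig^2$.

Fix $\lambda$, drop it from the notation, and take $\beta=0$. We claim that, uniformly in $\vt$,
\begin{equation}\label{C1}
\p_\vt E_\vt[M]\to\int\rho\,\p_\vt f_\vt .
\end{equation}
Put $\bar\rho(u)=E\rho(\xi_1-u)$. The mixing variances $\tau$ are tight, so
\[
\bar\rho(u)-\bar\rho(0)=E\Big[(1+2\lambda\tau)^{-1/2}\big(1-e^{-\lambda u^2/(1+2\lambda\tau)}\big)\Big]\ge c\min(u^2,1).
\]
The function $\rho$ is a mixture of the indicators $\one\{|t|>a\}$, and the sets $\{(v,t):|t-v\cdot b|>a\}$ form a class of VC dimension $O(q)$. By symmetrization and the VC bound \cite[Section 8.3]{Ver}, the variable
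\[
D:=\sup_b\Big|\frac1N\sum_i\{\rho(\xi_i-v_i\cdot b)-\bar\rho(v_i\cdot b)\}\Big|
\]
satisfies $ED\le C(q/N)^{1/2}$. Along a minimizing sequence $b_k$ in \eqref{mde}, we therefore have $\limsup_kN^{-1}\sum_i\min((v_i\cdot b_k)^2,1)\le CD$.

The function $M$ is Lipschitz and $\rho''$ is bounded. So at each point of differentiability, $N\p_iM=\lim_k\rho'(\xi_i-v_i\cdot b_k)$. It follows that
\[
\frac1N\sum_iE\big[(N\p_iM-\rho'(\xi_i))^2\big]\le C(q/N)^{1/2}\to0 .
\]
Define $R_n(t)=\sum_i(E[M|\xi_i=t]-E[M|\xi_i=0])$, so that $|R_n|\le1$. The last display gives $\int|R_n'-\rho'|f_{n,\vt}\to0$, hence $R_n\to\rho$ locally uniformly. Since $\p_\vt E_\vt[M]=\int R_n\,\p_\vt f_{n,\vt}$, the claim \eqref{C1} follows.

The closure in $L^1$ of the set of functions $(f_\vt-f_{\vt'})/|\vt-\vt'|$ is compact. It does not contain $0$, because the family is identifiable and its scores are linearly independent. Its elements $k$ are even and have integral zero. By the uniqueness of Laplace transforms, each has $\int\rho_\lambda k\ne0$ for some $\lambda$. By compactness, there is a finite set $\Lambda$ such that
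\[
\Big|\Big(\int\rho_\lambda(f_\vt-f_{\vt'})\Big)_{\lambda\in\Lambda}\Big|\ge c|\vt-\vt'| .
\]
By \eqref{C1}, the same lower bound holds with $c/2$ for $(E_\vt[M_\lambda]-E_{\vt'}[M_\lambda])_{\lambda\in\Lambda}$ when $n$ is large. Finally, changing one observation changes $M_\lambda$ by at most $1/N$. The Efron-Stein inequality gives $M_\lambda-E_\vt[M_\lambda]=O_p(N^{-1/2})$, and the lemma follows. \qed

\end{document}
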